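\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rf}{\mathfrak{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Diffusive entropy with arbitrary bounded data]{Polytropic gas flow with diffusive entropy:\\ $L^\infty$ solutions for arbitrary bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

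\begin{abstract}
We prove that the Frid--Holden--Karlsen model of a polytropic gas with diffusive entropy has a global entropy solution for every $\gamma>1$ and all bounded initial density, velocity and entropy. No smallness, smoothness or periodicity is assumed, and vacuum is allowed. The solution is bounded on every finite time strip. If the entropy is periodic in the mass variable the bound is uniform in time, and periodic solutions tend to a constant state. The bounds hold a priori for all entropy solutions. They follow from a comparison principle with nonlocal barriers, a rigidity property of dilute flows, and a De Giorgi iteration.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following model of a gas whose entropy diffuses, proposed by Frid, Holden and Karlsen \cite{FHK}:
\begin{align}
&\rho_t+m_x=0,\label{mass}\\
&m_t+\Big(\frac{m^2}{\rho}+p(\rho,S)\Big)_x=0,\label{mom}\\
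&(\rho S)_t+(mS)_x=\Big(\frac1\rho S_x\Big)_x.\label{diff}
\end{align}
The unknowns are the density $\rho$, the momentum $m=\rho u$ and the entropy $S$. For fixed $\gamma>1$ and $\Rf>0$, the pressure is
$$
p(\rho,S)=\kappa e^{(\gamma-1)S/\Rf}\rho^\gamma,\qquad \kappa=\frac{\theta^2}{\gamma},\qquad \theta=\frac{\gamma-1}2 .
$$
At $t=0$ we prescribe
\begin{equation}\label{data}
\rho=\rho_0,\qquad m=m_0=\rho_0u_0,\qquad S=\sigma\circ y_0,\qquad y_0(x)=\int_0^x\rho_0(x')\,dx',
\end{equation}
and our only hypothesis is
\begin{equation}\label{hyp}
\rho_0,\,u_0,\,\sigma\in L^\infty(\R),\qquad \rho_0\ge0 .
\end{equation}
Every bounded initial entropy has the form $\sigma\circ y_0$ almost everywhere on $\{\rho_0>0\}$.

In the Lagrangian mass variable $y$, equation \eqref{diff} is the heat equation $S_t=S_{yy}$. Its solution with initial value $\sigma$,
$$
\tilde\sigma(y,t)=\frac1{\sqrt{4\pi t}}\int_\R e^{-(y-y')^2/4t}\sigma(y')\,dy',
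$$
obeys
\begin{equation}\label{heat}
|\tilde\sigma|+\sqrt t\,|\tilde\sigma_y|+t\,|\tilde\sigma_t|\le C\|\sigma\|_\infty .
\end{equation}
If $\sigma$ has period $2\pi$ and mean $\bar\sigma$, Fourier series also give
\begin{equation}\label{heatper}
|\tilde\sigma-\bar\sigma|+|\tilde\sigma_y|+|\tilde\sigma_t|\le C(t_0)\|\sigma\|_\infty e^{-t},\qquad t\ge t_0>0 .
\end{equation}
As in \cite{FHK}, we use $\tilde\sigma$ to give \eqref{diff} a meaning in the presence of vacuum.

\begin{definition}\label{D}
Let $0<T_*\le\infty$. A triple $(\rho,m,S)$ is a \emph{weak solution} of \eqref{mass}--\eqref{data} on $[0,T_*)$ if:
\begin{enumerate}
\item[(i)] $\rho\ge0$, $m=\rho u$, and $\rho,u\in L^\infty(\R\times(0,T))$ for each $T<T_*$;
\item[(ii)] for each $\phi\in C_0^\infty(\R\times(-\infty,T_*))$,
$$
\int_0^{T_*}\!\!\int_\R(\rho,m)\phi_t+(m,\rho u^2+p)\phi_x\,dx\,dt+\int_\R(\rho_0,m_0)\phi(x,0)\,dx=0;
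$$
\item[(iii)] $S(x,t)=\tilde\sigma(y(x,t),t)$, where $y$ is the locally Lipschitz function with $y_x=\rho$, $y_t=-m$ and $y(\cdot,0)=y_0$.
\end{enumerate}
It is an \emph{entropy solution} if it also satisfies, for $t>0$, the inequalities \eqref{EI} below for the convex weak entropies.
\end{definition}

We set $u=0$ where $\rho=0$, and we take $(\rho,m)$ weakly-$*$ continuous in $t$. One of the inequalities \eqref{EI} is the energy inequality
\begin{equation}\label{energy}
\partial_t\eta_*+\partial_xq_*\le\frac{p}{\Rf}\,\tilde\sigma_t(y,t),\qquad
\eta_*=\frac12\rho u^2+\frac p{\gamma-1},\quad q_*=u(\eta_*+p).
\end{equation}
We prove the following theorem.

\begin{theorem}\label{T}
Let $\gamma>1$ and assume \eqref{hyp}.
\begin{enumerate}
\item[(a)] The problem \eqref{mass}--\eqref{data} has an entropy solution on $[0,\infty)$. Every entropy solution on $[0,T_*)$ satisfies
\begin{equation}\label{bound}
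\rho+|u|\le C(T)\quad\text{a.e. in }\R\times(0,T),\qquad T<T_*,
\end{equation}
where the nondecreasing function $C\colon(0,\infty)\to(0,\infty)$ depends only on $\gamma$, $\Rf$ and upper bounds for $\|\rho_0\|_\infty$, $\|u_0\|_\infty$, $\|\sigma\|_\infty$.
\item[(b)] If $\sigma$ has period $2\pi$, then $C(T)$ can be taken independent of $T$.
\item[(c)] If, in addition, $\rho_0$ and $m_0$ have period $L$ and $y_0(L)=2\pi$, then there is a global entropy solution of period $L$ in $x$. Every such solution satisfies
\begin{equation}\label{decay}
\lim_{t\to\infty}\int_0^L|(\rho,m,S)(x,t)-(\bar\rho,\bar m,\bar\sigma)|\,dx=0,
\end{equation}
where $\bar\rho$ and $\bar m$ are the means of $\rho_0$ and $m_0$.
\end{enumerate}
\end{theorem}

In \cite{FHK}, existence and decay are obtained for periodic $\sigma\in W^{3,2}_\loc$ under a smallness condition $\|(\rho_0,m_0)\|_\infty<r(\gamma)$. Theorem \ref{T} removes the smallness and the smoothness from both statements, and the periodicity from the existence statement. For $\sigma$ as in \cite{FHK}, the right-hand side of \eqref{energy} is at most $Ce^{-t}$. This is the entropy inequality derived there, although their theorem prints it with a minus sign. Note also that $\bar\sigma$ is the mean of the initial entropy with respect to mass.

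We know of no later work on this model that removes these restrictions. For constant $S$, existence for large data is due to DiPerna \cite{DP}, Ding, Chen and Luo \cite{DCL,Ch}, and Lions, Perthame, Souganidis and Tadmor \cite{LPT,LPS}. When the right-hand side of \eqref{diff} is dropped, Chen, Young and Zhang \cite{CYZ} bound classical solutions whose entropy has finite total variation, and Lu \cite{Lu} treats weak solutions under a restriction on the size of that variation.

There are two obstacles to \eqref{bound}. Along characteristics, the Riemann invariants change at a rate of order $\rho^\gamma|\tilde\sigma_y|+\rho^\theta|\tilde\sigma_t|$. The first term is superlinear. We absorb it by adding a primitive of the energy to the Riemann invariants. This idea is due to Tsuge \cite{Ts1,Ts2}, who implements it in modified Godunov schemes; here it is applied directly to entropy solutions. The second term is of order $1/t$ when $\sigma$ is merely bounded, and so it is not integrable at $t=0$. Most of the paper deals with this. A solution much larger than its data becomes, after scaling, a flow of very small mean density. We show that such a flow has no fast gas at those places and scales where the initial density is nearly uniform. The remaining places and scales are few, and a De Giorgi iteration disposes of them. De Giorgi's method was used for scalar conservation laws by Silvestre \cite{Si}, and for isentropic gas dynamics with $\gamma=3$ by Golding \cite{Go}.

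\section{Background results}

We begin with the weak entropies of \cite{DP,LPT}. Put
$$
a=e^{\theta S/\Rf}\rho^\theta,\qquad w=u+a,\qquad z=u-a .
$$
Then $p=\kappa\rho a^2$, the sound speed is $\theta a$, and $w,z$ are the Riemann invariants. Let $\av{\cdot}$ denote the average over $s\in[-1,1]$ with respect to the probability measure proportional to $(1-s^2)^{(1-\theta)/(2\theta)}ds$. We write
$$
\xi=u+as,\qquad b=\av{s^2}=\theta/\gamma\in(0,1/2),
$$
and associate with $g\in C^1(\R)$ the pair
$$
\eta_g=\rho\av{g(\xi)},\qquad q_g=\rho\av{(u+\theta as)g(\xi)}.
$$
The choices $g=1$, $g=\xi$ and $g=\xi^2/2$ give $(\rho,m)$, $(m,\rho u^2+p)$ and $(\eta_*,q_*)$. Let $H=\tilde\sigma/\Rf$. This function and its derivatives $H_y,H_t$ are always evaluated at $(y(x,t),t)$. The entropy condition in Definition \ref{D} is that, for every convex $g\in C^1(\R)$,
\begin{equation}\label{EI}
\partial_t\eta_g+\partial_xq_g\le\Sigma_g:=\rho\av{g'(\xi)F(s)}
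\end{equation}
in the sense of distributions, where
\begin{equation}\label{F}
F(s)=Aas+B\rho a^2(s^2-b),
\end{equation}
with $A=\theta H_t$ and $B=\frac{\theta^2}{1+\theta}H_y$. Since $\av F=0$, the cases $g=\pm1,\pm\xi$ are \eqref{mass} and \eqref{mom}. The reflection $(x,u,B)\mapsto(-x,-u,-B)$ preserves \eqref{EI} and exchanges $w$ with $-z$. Our upper bounds for $w$ will therefore also be bounds for $|u|+a=\max(w,-z)$.

To see that \eqref{EI} is the usual entropy condition, set $V=(r,n)=e^H(\rho,m)$, so that $a=r^\theta$. Then \eqref{mass}--\eqref{mom} become the isentropic system with a source,
\begin{equation}\label{bal}
V_t+\Big(n,\frac{n^2}r+\kappa r^\gamma\Big)_x=W:=\big(H_tr,\;H_tn+\kappa H_yy_xr^\gamma\big).
\end{equation}
The pairs $(\hat\eta_g,\hat q_g)=e^H(\eta_g,q_g)$ depend on $V$ alone and are the weak entropy pairs of the isentropic system. The function $\hat\eta_g$ is convex if $g$ is convex \cite{LPT}. Integration by parts gives $\av{sg(\xi)}=\frac{\theta a}{1+\theta}\av{(1-s^2)g'(\xi)}$, and hence
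$$
e^H\Sigma_g+H_t\hat\eta_g+\rho H_y(\hat q_g-u\hat\eta_g)
=H_tr\av{g+\theta asg'}+\kappa\rho H_yr^\gamma\av{g'}=\nabla\hat\eta_g\cdot W .
$$
As $e^H$ is locally Lipschitz for $t>0$, it follows that \eqref{EI} is equivalent to
\begin{equation}\label{EIhat}
\partial_t\hat\eta_g(V)+\partial_x\hat q_g(V)\le\nabla\hat\eta_g(V)\cdot W .
\end{equation}

We use the compactness theorem for the isentropic system in the following form.

\begin{theorem}[\cite{DP,DCL,Ch,LPT,LPS}]\label{CCthm}
Let $\gamma>1$, and let $V_j=(r_j,n_j)$ satisfy $0\le r_j\le C$ and $|n_j|\le Cr_j$ on an open subset of $\R^2$. If $\partial_t\hat\eta_g(V_j)+\partial_x\hat q_g(V_j)$ is precompact in $W^{-1,2}_\loc$ for every smooth $g$, then a subsequence of $V_j$ converges almost everywhere.
\end{theorem}

By Murat's lemma \cite{Mu}, the last hypothesis holds if these distributions are the sum of a sequence precompact in $W^{-1,2}_\loc$ and a locally bounded sequence of measures.

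\begin{remark}\label{Rcomp}
In particular, the hypothesis holds if the $V_j$ satisfy \eqref{EIhat} with locally uniformly bounded sources $W_j$. Indeed, nonnegative measures that are bounded as distributions have locally bounded mass, and each smooth $g$ is a difference of convex $C^1$ functions.
\end{remark}

Next we record the finite speed of propagation. Let $\Lambda=\max(1,\theta)$. A \emph{cone} is a set
$$
\CC=\{t_0<t<t_1,\ |x-x_0|<R(t)\},
$$
where $R$ is positive and Lipschitz, and $R'(t)\le-\Lambda\esssup_x(|u|+a)(x,t)$. Its section at time $t$ is $\CC_t$. Suppose that $e\ge0$, $h$ and $\zeta$ are bounded, that $e_t+h_x\le\zeta$ in $\CC$, and that $|h|\le\Lambda(|u|+a)e$. The last condition holds for $(\eta_g,q_g)$ when $g\ge0$. Cutting off near the sides of $\CC$ gives
\begin{equation}\label{cone}
\frac d{dt}\int_{\CC_t}e\,dx\le\int_{\CC_t}\zeta\,dx .
\end{equation}
If $\zeta=0$, cutting off near the right side only shows that
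\begin{equation}\label{pot}
\Phi(x,t)=\int_x^{x_0+R(t)}e(x',t)\,dx'\quad\text{satisfies}\quad\Phi_x=-e,\quad\Phi_t\le h\quad\text{in }\CC .
\end{equation}

We also need Varadhan's interaction estimate; see \cite{Ta,GP}. For $i=1,2$, let $(e_i,h_i)$ be bounded and compactly supported in $\R^2$, and let $d_i=\partial_te_i+\partial_xh_i$ be a measure with total variation $\|d_i\|$. Then
\begin{equation}\label{inter}
\Big|\iint e_1h_2-e_2h_1\Big|\le\|d_1\|\,[e_2]+\|d_2\|\,[e_1],\qquad
[e]:=\esssup_t\,\sup_J\Big|\int_Je\,dx\Big|,
\end{equation}
where $J$ ranges over intervals. To verify this, mollify and integrate in time the identity
$$
\frac d{dt}\iint_{x<x'}e_1(x)e_2(x')=\int_\R(e_1h_2-e_2h_1)+\iint_{x<x'}\big(d_1(x)e_2(x')+e_1(x)d_2(x')\big).
$$
If $e_i\ge0$, then $[e_i]\le\|d_i\|=2\|(d_i)_+\|$. For weak entropies,
\begin{equation}\label{det}
\eta_{g_1}q_{g_2}-\eta_{g_2}q_{g_1}=\theta\rho^2\avv{g_1(\xi)g_2(\xi')(\xi'-\xi)},
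\end{equation}
where $\xi'=u+as'$ and $\avv{\cdot}$ is the average over $s$ and $s'$.

Finally, for a disc $D\subset\R^2$ and $1<q<\infty$, we have Ne\v cas' inequality
\begin{equation}\label{necas}
\|v\|_{L^q(D)}\le C\big(\|\nabla v\|_{W^{-1,q}(D)}+\|v\|_{L^1(D)}\big).
\end{equation}
It is dual to the existence of a bounded right inverse of the divergence, from the functions of mean zero in $L^{q'}(D)$ to $W_0^{1,q'}(D)$; see \cite{Bo}.

\section{Proof of Theorem \ref{T}}

\subsection{Construction of approximate solutions}\label{Sloc}
In this subsection $\sigma$ is smooth with bounded derivatives, and $y_0$ may be any primitive of $\rho_0$. We construct an entropy solution on a time interval $[0,\tau]$, where $\tau>0$ depends on the data only through bounds for $\|\rho_0\|_\infty$, $\|u_0\|_\infty$ and $\|\sigma\|_{C^2}$. It will satisfy \eqref{EIhat} with the initial term included.

For $0<\ve<1$, consider the parabolic system for $(y,n)$
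\begin{equation}\label{visc}
\begin{aligned}
&y_t+e^{-H}n=\ve y_{xx}+\ve H_yy_x^2,\\
&n_t+\Big(\frac{n^2}r+\kappa r^\gamma\Big)_x=\ve n_{xx}+H_tn+\kappa H_yy_xr^\gamma,\qquad r:=e^Hy_x .
\end{aligned}
\end{equation}
The initial values are $y=(1-\ve)\,y_0*\omega_\ve+\ve cx$ and $u:=n/r=u_0*\omega_\ve$. Here $\omega_\ve$ is a mollifier, and $c=1$, except in case (c) of the theorem, where $c=\bar\rho$. The first equation says that $e^Hy_t=\ve r_x-n$. Differentiating it, we get
\begin{equation}\label{viscr}
r_t+(ur)_x=\ve r_{xx}+H_tr .
\end{equation}
Thus $V=(r,n)$ solves \eqref{bal} with $\ve V_{xx}$ added on the right.

The contraction principle, applied to Duhamel's formula for $(y-y(\cdot,0),n)$ in the norm of $C_b^1\times C_b$, gives a unique local solution. It is smooth with bounded derivatives, and it persists as long as $r$, $1/r$ and $n$ stay bounded. With $a=r^\theta$ and $w=u+a$ we compute
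$$
w_t+\Big(u+\theta a-2\ve\frac{r_x}r\Big)w_x-\ve w_{xx}
=-\ve\theta(\theta+1)r^{\theta-2}r_x^2+\theta H_ta+\kappa H_yy_xa^2 .
$$
The right-hand side is at most $C(a+a^{\gamma/\theta})$, and the same holds in the equation for $-z$. The maximum principle therefore bounds $|u|+a$, uniformly in $\ve$, up to a time $\tau$ as above. On this interval \eqref{viscr} is a linear equation with bounded coefficients. The Gaussian lower bound for its fundamental solution \cite{Ar} gives $r\ge c(\ve)>0$, and so the solution exists on all of $[0,\tau]$.

For smooth $g$,
\begin{equation}\label{viscent}
\partial_t\hat\eta_g+\partial_x\hat q_g=\ve\,\partial_x^2\hat\eta_g-\ve D^2\hat\eta_g(V_x,V_x)+\nabla\hat\eta_g\cdot W .
\end{equation}
The choice $g=\xi^2/2$ bounds $\ve(ru_x^2+\theta^2r^{\gamma-2}r_x^2)$ in $L^1_\loc(\R\times[0,\tau])$. The Hessian term is then bounded there for every $g$, since $C\xi^2\pm g$ is convex on bounded intervals for large $C$. Following \cite{LPS}, we multiply \eqref{viscr} by $\phi(x)^2\min(r,\delta)$, with $\phi\in C_0^\infty(\R)$ and $0<\delta<1$, and obtain
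$$
\ve\iint_{r<\delta}\phi^2r_x^2\le C+C\delta\iint_{r<\delta}\phi^2|r_x|,\quad\text{so that}\quad
\ve^2\iint_{r<\delta}\phi^2r_x^2\le C(\ve+\delta^2).
$$
Together with the energy bound on $\{r\ge\delta\}$, this gives $\ve V_x\to0$ in $L^2_\loc$. Hence $\ve\partial_x\hat\eta_g\to0$ in $L^2_\loc$, and by Theorem \ref{CCthm} a subsequence of $V$ converges almost everywhere as $\ve\to0$.

Since $y_x$ is bounded and $y_t$ is bounded in $L^2_\loc$, we may also assume that $y$ converges locally uniformly. In the limit $(y_x,-y_t)=e^{-H}V=:(\rho,m)$, and \eqref{viscent} yields \eqref{EIhat} with the initial term. This is the required solution. In case (c), uniqueness for \eqref{visc} gives $y(x+L,t)=y(x,t)+2\pi$, so the solution has period $L$.

\subsection{A comparison principle}
The next lemma replaces integration along characteristics.

\begin{lemma}\label{Lcomp}
Let \eqref{EI} hold in a cone $\CC$ on which $\rho,u,a,A,B$ are bounded. Let $k\ge0$ and $G$ satisfy $k,k_x,G\in L^\infty(\CC)$ and $k_t\ge G$ in the sense of distributions. Suppose that
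\begin{equation}\label{super}
G+(u+\theta a)k_x\ge F(1)\quad\text{a.e. on }\{w>k\},
\end{equation}
and that $w\le k$ a.e. in an initial time layer of $\CC$. Then $w\le k$ a.e. in $\CC$.
\end{lemma}

\begin{proof}
Put $e=\rho\av{(\xi-k)_+^2}$ and $h=\rho\av{(u+\theta as)(\xi-k)_+^2}$. We claim that
\begin{equation}\label{chain}
e_t+h_x\le2\rho\big\langle(\xi-k)_+\big(F(s)-G-(u+\theta as)k_x\big)\big\rangle .
\end{equation}
If $k$ is smooth, apply \eqref{EI} to $g=(\xi-c)_+^2$ with the test function $\phi(x,t)\omega_\delta(c-k(x,t))$, where $\phi\ge0$. Integrate over $c\in\R$, integrate by parts in $c$, and let $\delta\to0$. This gives \eqref{chain} with $k_t$ in place of $G$, and hence with $G$. In general, mollify $k$ and $G$. This preserves $k_t\ge G$, and the mollifications of $k$, $k_x$ and $G$ converge boundedly almost everywhere. The claim follows.

The right-hand side of \eqref{chain} vanishes where $w\le k$. Where $w>k$, \eqref{super} and \eqref{F} give
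$$
F(s)-G-(u+\theta as)k_x\le F(s)-F(1)+\theta a(1-s)k_x\le Ca(1-s).
$$
With $d=(w-k)/a$ we have $\xi-k=a(s-1+d)$, and therefore
$$
\av{(\xi-k)_+\,a(1-s)}\le a^2d^2\av{\one_{s>1-d}}\le Ca^2d^2\av{\one_{s>1-d/2}}\le4C\av{(\xi-k)_+^2}.
$$
Thus $e_t+h_x\le Ce$. By \eqref{cone} and Gronwall's inequality, $e=0$.
\end{proof}

For an entropy solution, define
$$
M(T)=\esssup_{\R\times(0,T)}(|u|+a).
$$
This function is nondecreasing and left-continuous. It is also right-continuous at each $t_1\in(0,T_*)$, as Lemma \ref{Lcomp} shows with $k=M(t_1)+C(t-t_0)$ and $t_0\uparrow t_1$.

\subsection{The a priori bound for small times}\label{Ssmall}
We first normalize the problem. Fix $K\ge1$ and let $0<\ve\le1$. An \emph{$\ve$-flow} is a measurable triple $(\rho,u,a)$ on the strip $\R\times(0,1)$ with the following properties:
\begin{itemize}
\item $\rho\ge0$, $|u|+a\le1$ and $K^{-1}\rho^\theta\le a\le K\rho^\theta$;
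\item \eqref{EI}--\eqref{F} hold for some measurable $A,B$ with $|A|,|B|\le K/t$;
\item the weak initial values of $\rho$ and $m=\rho u$ satisfy $\rho_0\le\ve$ and $|m_0|\le\ve\rho_0$.
\end{itemize}
This class is invariant under reflection, and under composition with the maps $(x,t)\mapsto(x_0+\tau x,\tau t)$, $0<\tau\le1$. In estimates for $\ve$-flows, $C$ and $c$ denote positive constants that do not depend on the flow or on $\ve$, and $N$ denotes exponents depending only on $\gamma$. We have $|F|\le Ca/t$, and \eqref{cone} gives, for every interval $J$,
\begin{equation}\label{massbd}
\int_J\rho(x,t)\,dx\le\int_{J+[-\Lambda t,\Lambda t]}\rho_0\,dx .
\end{equation}

\begin{proposition}\label{P}
There is $\ve_1=\ve_1(K,\gamma)>0$ such that every $\ve_1$-flow satisfies $|u|+a\le1/2$ almost everywhere.
\end{proposition}

The proof requires three lemmas. For a dyadic interval $I$ with $|I|\le1$, let $3I$ be the concentric interval of length $3|I|$, and set
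$$
Q_I=I\times(|I|/2,|I|),\qquad Q_I^*=3I\times\big(|I|/4,\min(2|I|,1)\big).
$$
The boxes $Q_I$ tile the strip.

\begin{lemma}\label{Lgain}
Let $-3\le k\le1$ and $0<\delta\le1$. For an $\ve$-flow, put $\mu=|I|^{-2}\iint_{Q_I^*}\rho\one_{w>k}$. Then
$$
\iint_{Q_I}\rho^2a^2\one_{w>k+\delta}\le C\delta^{-N}\mu^2|I|^2,\qquad
\iint_{Q_I}\rho a\one_{w>k+\delta}\le C\delta^{-N}\mu^{1+b}|I|^2 .
$$
\end{lemma}

\begin{proof}
Let $g_1=(\xi-k)_+^2$ and $g_2=(\xi-k)_+^3$. Choose a cutoff $\phi\ge0$ equal to $1$ on $Q_I$ and supported in $3I\times(|I|/4,2|I|)$, with $|\nabla\phi|\le C/|I|$. The divergence of $\phi\one_{t<1}(\eta_{g_i},q_{g_i})$ is at most $C|I|^{-1}\rho\one_{w>k}\one_{Q_I^*}$, because the jump at $t=1$ contributes a nonpositive measure. So \eqref{inter} and \eqref{det}, symmetrized in $\xi$ and $\xi'$, give
$$
\iint_{Q_I}\rho^2\avv{g_1(\xi)g_1(\xi')(\xi-\xi')^2}\le C\mu^2|I|^2 .
$$
Where $w>k+\delta$, restrict the average to $s,s'>1-\delta/2$. There $\xi,\xi'>k+\delta/2$, so the average is at least $c\delta^Na^2$. This proves the first estimate. The second follows from H\"older's inequality, since $\rho a\le C\rho^{1-b}(\rho^2a^2)^b$.
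\end{proof}

For $k=-3$ and $\delta=1$, all the indicator functions in the lemma equal $1$.

We call a sequence of $\ve_j$-flows \emph{dilute}, with weights $\mu_j>0$, if $\ve_j\to0$, $\mu_j\to0$, and $\mu_j^{-1}\rho_{0,j}\,dx\rightharpoonup dx$ as Radon measures. Nothing is assumed about the energy at $t=0$.

\begin{lemma}\label{Ldilute}
For a dilute sequence, $\mu_j^{-1}\rho_j(u_j^2+a_j^2)\to0$ in $L^1$ on bounded subsets of the strip.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence.

\emph{Step 1: the limit equation.}
By \eqref{massbd}, $\rho_j/\mu_j$ is bounded in $L^\infty(0,1;L^1_\loc(\R))$. By Lemma \ref{Lgain},
\begin{equation}\label{coll}
\mu_j^{-2}\rho_j^2a_j^2\ \text{ is bounded in }L^1_\loc,\qquad \mu_j^{-1}\rho_ja_j\to0\ \text{ in }L^1_\loc .
\end{equation}
If $f$ is a measure and one of its variables is $\xi\in[-1,1]$, we write $f[g]$ for the result of integrating $g(\xi)$ in that variable. Define measures $f_j\ge0$ in $(x,t,\xi)$ by $f_j[g]=\mu_j^{-1}\eta_g^j\,dx\,dt$. Along a subsequence $f_j\rightharpoonup f=f_t\,dt$, and
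\begin{equation}\label{fbd}
f_t[1](J)\le|J|+2\Lambda t
\end{equation}
for all intervals $J$. Since $|q_g-\eta_{\xi g}|+t|\Sigma_g|\le C_g\rho a$, we obtain from \eqref{EI} and \eqref{coll} that
$$
d_g:=\partial_tf[g]+\partial_xf[\xi g]\le0\qquad\text{for convex }g .
$$
The measure $\mathfrak m=-d_{\xi^2}\ge0$ is finite on bounded subsets of the strip, by \eqref{fbd}. Also $|d_g|\le C_g\mathfrak m$ for every smooth $g$. Hence $f_t$ has a weak essential limit $f_0$ as $t\to0$. Conservation of mass and momentum gives $f_0[1]=dx$ and $f_0[\xi]=0$. Thus $f_0=dx\otimes\nu_x$, where the $\nu_x$ are probability measures of mean zero.

We shall prove that $\nu_x=\delta_0$ for almost every $x$. Since $d_{\xi^2}\le0$ and $|f[\xi^3]|\le f[\xi^2]$, finite speed of propagation then gives $f[\xi^2]=0$. As $\eta_{\xi^2}=\rho(u^2+ba^2)$, and \eqref{massbd} controls the times near $0$ and $1$, this is the assertion.

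\emph{Step 2: reduction to a homogeneous limit.}
We blow up at the initial line, as in Vasseur \cite{Va}. The measure $\mathfrak m$ does not charge this line. By Vitali's covering lemma, for almost every $x_0$ the disc of radius $\tau$ about $(x_0,0)$ has $\mathfrak m$-measure $o(\tau)$. Fix such an $x_0$ that is also a Lebesgue point of all moments of $\nu_x$, and put $\nu=\nu_{x_0}$.

For each $\tau$, composition with $(x,t)\mapsto(x_0+\tau x,\tau t)$ produces a dilute sequence with the same weights. Its limit $f^\tau$ is the corresponding rescaling of $f$ and satisfies \eqref{fbd}. By the choice of $x_0$, each limit point of $f^\tau$ as $\tau\to0$ is annihilated by $\partial_t+\xi\partial_x$ and has initial value $dx\otimes\nu$. It therefore equals $dx\,dt\otimes\nu$. By a diagonal argument there is a dilute sequence, still indexed by $j$, with
$$
f_j\rightharpoonup dx\,dt\otimes\nu .
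$$
We assume that $\nu\ne\delta_0$ and derive a contradiction.

\emph{Step 3: a commutation relation.}
For convex $g$, the nonnegative measures $\mu_j^{-1}(\Sigma^j_g-\partial_t\eta^j_g-\partial_xq^j_g)$ now tend to zero as distributions, and hence locally in total variation. So $\mu_j^{-1}(\partial_t\eta^j_g+\partial_xq^j_g)\to0$ locally in total variation for every polynomial $g$. Fix $\phi\in C_0^\infty(\R\times(0,1))$ with $\phi\ge0$ and $\iint\phi^2=1$, and set
$$
(e_g^j,h_g^j)=\phi\,\big(\mu_j^{-1}\eta_g^j-\nu[g],\ \mu_j^{-1}q_g^j-\nu[\xi g]\big).
$$
The divergences of these fields are bounded in total variation.

We claim that $[e_g^j]\to0$. For smooth $\psi(x)$, the function $t\mapsto\int\psi e_g^j\,dx$ tends to zero as a distribution. Its derivative is the sum of a uniformly bounded function and a measure whose total variation tends to zero. Hence it tends to zero in $L^\infty$. If $g\ge0$ on $[-1,1]$, then $e_g^j\ge-C$, and the claim follows by enclosing the indicator functions of intervals between members of a finite family of smooth functions. The general case follows by linearity.

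By \eqref{inter}, $\iint e^j_{g_1}h^j_{g_2}-e^j_{g_2}h^j_{g_1}\to0$. Expand the products, use \eqref{det}, and take linear combinations. We find, for every polynomial $\Pi$,
\begin{equation}\label{comm}
\frac\theta{\mu_j^2}\iint\phi^2\rho_j^2\avv{(\xi-\xi')^2\Pi(\xi,\xi')}\,dx\,dt
\to\iint(\xi-\xi')^2\Pi(\xi,\xi')\,d\nu(\xi)\,d\nu(\xi').
\end{equation}

\emph{Step 4: concentration at one state.}
Let $\varpi_j$ be the image of the measure $\theta\mu_j^{-2}\phi^2\rho_j^2a_j^2\,dx\,dt$ under the map $(u_j,a_j)$. By \eqref{coll}, these are bounded measures on a compact triangle. For each limit point $\varpi$, \eqref{comm} gives
$$
\int\avv{(s-s')^2\Pi(u+as,u+as')}\,d\varpi(u,a)=\iint(\xi-\xi')^2\Pi\,d\nu\,d\nu .
$$
This is an identity between measures on $[-1,1]^2$. The right-hand side does not charge the diagonal, so $\varpi\{a=0\}=0$. Let $\chi_{u,a}$ be the distribution of $u+as$, which has no atoms when $a>0$. Off the diagonal we obtain
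\begin{equation}\label{rank}
\nu\otimes\nu=\int\chi_{u,a}\otimes\chi_{u,a}\;a^{-2}\,d\varpi(u,a).
\end{equation}
In particular $\nu(\{\xi_0\})\,\nu(\R\setminus\{\xi_0\})=0$ for each $\xi_0$. Since $\nu$ is not a point mass, it has no atoms. Thus neither side of \eqref{rank} charges the diagonal, and \eqref{rank} holds everywhere.

It follows that $a^{-2}\varpi$ is a probability measure under which $\chi_{u,a}[g]$ has mean $\nu[g]$ and second moment $\nu[g]^2$. So $\chi_{u,a}[g]=\nu[g]$ almost surely. Taking $g=\xi$ and $g=\xi^2$, we get
$$
\varpi=a_*^2\,\delta_{(0,a_*)},\qquad a_*:=(\nu[\xi^2]/b)^{1/2}>0 .
$$
This holds for every $\phi$ and every limit point. Fix a disc $D$ with closure in the strip, and let $q=\gamma+1>2$. Since $\rho^2a^2$ is comparable to $\rho^q$, we have for large $j$
\begin{equation}\label{onestate}
\|\rho_j\|_{L^q(D)}\ge c\mu_j^{2/q},\qquad
\big\|\rho_j(|u_j|+|a_j-a_*|)\big\|_{L^q(D)}=o(\mu_j^{2/q}).
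\end{equation}

\emph{Step 5: the contradiction.}
Conservation of mass and momentum can be written as
$$
\rho_t=-(\rho u)_x,\qquad \kappa a_*^2\rho_x=-(\rho u)_t-\big(\rho u^2+\kappa\rho(a^2-a_*^2)\big)_x .
$$
By \eqref{onestate}, $\|\nabla\rho_j\|_{W^{-1,q}(D)}=o(\mu_j^{2/q})$. Also $\|\rho_j\|_{L^1(D)}\le C\mu_j=o(\mu_j^{2/q})$. Now \eqref{necas} contradicts the lower bound in \eqref{onestate}.
\end{proof}

The comparison principle turns this energy estimate into a pointwise one. If $\rho_0\equiv0$, then $\rho\equiv0$ by \eqref{massbd}, and we exclude this case. We measure the uniformity of $\rho_0$ by means of its Poisson integral
$$
P(x,t)=\frac1\pi\int_\R\frac{t\,\rho_0(x')}{(x-x')^2+t^2}\,dx'\in(0,\ve].
$$

\begin{lemma}\label{Lgood}
There is $\ve_0=\ve_0(K,\gamma)>0$ with the following property. If an $\ve_0$-flow satisfies $\iint_{Q_I}|\nabla\log P|^2\le\ve_0$, then $w\le1/4$ a.e. in $Q_I$.
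\end{lemma}

\begin{proof}
By scaling we may take $I=(0,1)$. Consider any sequence of $\ve_j$-flows with $\ve_j\to0$ and $\iint_{Q_I}|\nabla\log P_j|^2\to0$. We must show that $w_j\le1/4$ in $Q_I$ for large $j$.

Put $\mu_j=P_j(0,1)\le\ve_j$. By Harnack's inequality, the functions $P_j/\mu_j$ are precompact for locally uniform convergence in the upper half-plane. Each limit is harmonic and constant on $Q_I$, and so it equals $1$. The Herglotz measures of $P_j/\mu_j$ are the probability measures $\rho_{0,j}\,dx/(\pi\mu_j(1+x^2))$ on $\R\cup\{\infty\}$. By uniqueness of the Herglotz representation, they converge to $dx/(\pi(1+x^2))$. The sequence is therefore dilute, and Lemma \ref{Ldilute} applies.

We build a barrier from two potentials. First, let $\partial_xy_j=\rho_j$, $\partial_ty_j=-m_j$, $y_j(0,0)=0$, and put $Y_j=y_j/\mu_j-x$. Then $Y_j(\cdot,0)\to0$ locally uniformly. By Lemma \ref{Ldilute} and the Cauchy--Schwarz inequality, $\partial_tY_j\to0$ in $L^1$ on bounded sets. Hence $Y_j(\cdot,t)\to0$ in $L^1_\loc$, uniformly in $t$. Since $y_j$ is monotone in $x$, $Y_j\to0$ uniformly on bounded sets.

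Second, on the cone $\{1/8<t<1,\ |x|<1+\Lambda(1-t)\}$ we have $\Sigma_{\xi^2}=2Ab\rho a^2\le16K\eta_{\xi^2}$. So the pair
$$
(e,h)=\mu_j^{-1}\exp(-16Kt)\,(\eta^j_{\xi^2},q^j_{\xi^2})
$$
satisfies $e_t+h_x\le0$. Let $\Phi_j$ be its potential \eqref{pot}, and let $\CC$ be the part of the cone where $t>1/4$. By \eqref{cone} and Lemma \ref{Ldilute}, $\Phi_j\to0$ in $L^\infty(\CC)$. We now omit the index $j$ on the flow. Since $0<b<1$,
\begin{equation}\label{cross}
(u+\theta a)\eta_{\xi^2}-q_{\xi^2}=\theta\rho a(u^2-2bua+ba^2)\ge c\rho a(u^2+a^2).
\end{equation}
Hence there is $C_1$, independent of $j$, such that
$$
C_1\big((u+\theta a)e-h\big)\ge(72\theta+1)\frac{\rho a}{\mu_j}\qquad\text{where }w\ge\frac18 .
$$

Define on $\CC$
$$
k=\max\Big(\frac3{16},\,4-8t\Big)-72Y_j-C_1\Phi_j,\qquad G=-8+72\frac m{\mu_j}-C_1h .
$$
Then $k_t\ge G$. For large $j$ we have $k\ge1/8$ in $\CC$, $k\ge1$ near $t=1/4$, and $k\le1/4$ in $Q_I$. Where $w>k$ we have $u+\theta a\ge1/8-a$, and so
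\begin{align*}
G+(u+\theta a)k_x&=-8+72(u+\theta a)-72\theta\frac{\rho a}{\mu_j}+C_1\big((u+\theta a)e-h\big)\\
&\ge1-72a+\frac{\rho a}{\mu_j}.
\end{align*}
On $\CC$ we also have $F(1)+72a\le C_2a$ for a constant $C_2$. Where $C_2a\le1$, this gives \eqref{super}. Elsewhere $\rho\ge c$, so $\rho/\mu_j\ge C_2$ for large $j$, and \eqref{super} holds again. Lemma \ref{Lcomp} now gives $w\le k\le1/4$ in $Q_I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Consider an $\ve$-flow with $\ve\le\ve_0$. Call $I$ \emph{bad} if $\iint_{Q_I}|\nabla\log P|^2>\ve_0$, and put $P_I=\inf_{Q_I}P$. From \eqref{massbd} and the Poisson formula,
\begin{equation}\label{PI}
\iint_{Q_I}\rho\le CP_I|I|^2 .
\end{equation}
Consequently
$$
\mu(k):=\sup_I\frac1{|I|^2}\iint_{Q_I}\rho\one_{w>k}\le C\ve,
$$
and we take $\ve$ so small that $C\ve\le1$. We claim that
\begin{equation}\label{DG}
\mu(k+2\delta)\le C\delta^{-N}\mu(k)^{1+b/3}\qquad\text{for }\tfrac14\le k<k+2\delta\le\tfrac12 .
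\end{equation}

Write $\mu=\mu(k)$, which we may assume positive, and let $g=(\xi-k-\delta)_+^2$. Fix a dyadic interval $I_0$ of length $\tau\le1$, and consider the cone
$$
\CC=\{0<t<\tau,\ \operatorname{dist}(x,I_0)<\Lambda(\tau-t)\}\supset Q_{I_0}.
$$
For $i\ge0$, let $E_i$ be the mean of $\int_{\CC_t}\eta_g\,dx$ over $2^{-i-1}\tau<t<2^{-i}\tau$. Let $\mathcal D_i$ be the set of dyadic intervals of length $2^{-i}\tau$ whose boxes meet $\CC$. Their total length is at most $C\tau$.

Each $Q_I^*$ is covered by a bounded number of boxes of comparable size, and $|\Sigma_g|\le Ct^{-1}\rho a\one_{w>k+\delta}$. So Lemma \ref{Lgain} gives $\iint_{Q_I}|\Sigma_g|\le C\delta^{-N}\mu^{1+b}|I|$. By \eqref{cone},
\begin{equation}\label{E1}
E_0\le E_i+C(i+1)\delta^{-N}\mu^{1+b}\tau .
\end{equation}

On the other hand, $\eta_g$ vanishes in $Q_I$ unless $I$ is bad, by Lemma \ref{Lgood}. Using $\eta_g\le\rho\one_{w>k}$ and \eqref{PI}, we get
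\begin{equation}\label{E2}
\begin{aligned}
\sum_{i\ge0}E_i&\le C\sum_{i\ge0}\ \sum_{I\in\mathcal D_i\text{ bad}}|I|\min(\mu,P_I)\\
&\le C\mu^{1-b/3}\iint_{\mathcal R}t\,P^{b/3}|\nabla\log P|^2\,dx\,dt,
\end{aligned}
\end{equation}
where $\mathcal R$ is a rectangle of width $C\tau$ and height $\tau$ with base on $t=0$. The last integral is at most $C\tau$, by the usual Carleson measure argument. Indeed, $0<P\le1$ and
$$
-\Delta P^{b/3}=\tfrac b3\big(1-\tfrac b3\big)P^{b/3}|\nabla\log P|^2 .
$$
Multiply by $(t-t_0)\phi$, where $\phi\ge0$ is a cutoff at scale $\tau$ equal to $1$ on $\mathcal R$, and apply Green's formula on $\{t>t_0\}$. The interior term and the boundary term are both $O(\tau)$, and we let $t_0\to0$.

Now average \eqref{E1} over $0\le i<l$, where $l=\lceil\mu^{-2b/3}\rceil$, and insert \eqref{E2}:
$$
E_0\le C\tau\big(l^{-1}\mu^{1-b/3}+l\,\delta^{-N}\mu^{1+b}\big)\le C\tau\delta^{-N}\mu^{1+b/3}.
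$$
Since $\eta_g\ge c\delta^N\rho$ where $w>k+2\delta$, and $I_0$ is arbitrary, \eqref{DG} follows.

By \eqref{DG}, the numbers $X_i=\mu(\frac12-2^{-i-2})$ satisfy $X_{i+1}\le C2^{Ni}X_i^{1+b/3}$, and $X_0\le C\ve$. If $\ve$ is small enough, induction gives $X_i\le2^{-3Ni/b}X_0$. Hence $\mu(1/2)=0$, that is, $w\le1/2$. Reflection gives $-z\le1/2$.
\end{proof}

We return to an arbitrary entropy solution. By \eqref{heat} there is $K\ge1$, depending only on $\gamma$, $\Rf$ and the bound for $\|\sigma\|_\infty$, such that
$$
K^{-1}\rho^\theta\le a\le K\rho^\theta,\qquad|A|\le K/t,\qquad|B|\le K/\sqrt t .
$$
Choose $M_1\ge1$ with $\|\rho_0\|_\infty\le\ve_1M_1^{1/\theta}$ and $\|u_0\|_\infty\le\ve_1M_1$, and put $T_0=M_1^{-2-2/\theta}$. Given $\bar M\ge M_1$ and $T<T_*$, the functions
$$
\big(\bar M^{-1/\theta}\rho,\ \bar M^{-1}u,\ \bar M^{-1}a\big)(\bar MTx,Tt)
$$
satisfy \eqref{EI}--\eqref{F} with the coefficients $TA$ and $T\bar M^{1+1/\theta}B$. They form an $\ve_1$-flow if $M(T)\le\bar M$ and $T\le\bar M^{-2-2/\theta}$. Under these two conditions, Proposition \ref{P} gives $M(T)\le\bar M/2$.

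For small $T$ we may take $\bar M=\max(M_1,M(T))$, and we find $M(T)\le M_1/2$. Taking $\bar M=M_1$ shows that $M(T)\notin(M_1/2,M_1]$ for $T\le T_0$. Since $M$ is continuous on $(0,T_*)$, we conclude that
\begin{equation}\label{small}
M(T)\le M_1/2\qquad\text{for }T\le T_0,\ T<T_* .
\end{equation}

\subsection{The a priori bound for large times}
Constants now depend only on the quantities listed in Theorem \ref{T}(a). Put
$$
\alpha(t)=\theta\|H_t(\cdot,t)\|_\infty,\qquad\beta(t)=\frac{\theta^2}{1+\theta}\|H_y(\cdot,t)\|_\infty,
$$
the suprema being taken over $y\in\R$. These functions are continuous and nonincreasing for $t>0$, and $F(1)\le\alpha M+\beta\rho a^2$.

Let $T_0\le t_1<T<T_*$ and $x_0\in\R$. Consider the cone over $(T_0/2,T)$ with centre $x_0$ and $R(t)=1+\Lambda\int_t^TM$. For $g=1+\xi^2$ we have $\Sigma_g=2Ab\rho a^2\le2\alpha\eta_g$; note that $B$ does not appear. Thus
$$
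(e,h)=\frac{(\eta_g,q_g)}{\Gamma(t)},\qquad\Gamma(t)=\exp\Big(2\int_{T_0/2}^t\alpha\Big),
$$
satisfies $e_t+h_x\le0$. By \eqref{cone} and \eqref{small}, its potential \eqref{pot} obeys
$$
0\le\Phi\le\Phi_0:=C\Big(1+\int_{T_0}^TM\Big).
$$
This bound is linear in $M$, since $M$ enters only through the width of the cone. Moreover, by \eqref{cross},
$$
(u+\theta a)\eta_g-q_g\ge\rho a(\theta+ca^2)\ge c_0\rho a^2 .
$$
For $T_0/2<t_0<t_1$, apply Lemma \ref{Lcomp} to the part of the cone where $t>t_0$, with
$$
k=M(t_1)+\int_{t_0}^t\alpha M+C_3(\Phi_0-\Phi),\qquad G=\alpha M-C_3h,\qquad C_3=\frac{\beta(t_0)\Gamma(T)}{c_0}.
$$
Its hypotheses hold, because $w\le k$ for $t<t_1$ and $G+(u+\theta a)k_x\ge\alpha M+\beta(t_0)\rho a^2$. So $w\le k$. Varying $x_0$, reflecting, and letting $t_0\uparrow t_1$, we obtain
\begin{equation}\label{large}
M(T)\le M(t_1)+\int_{t_1}^T\alpha M+C\beta(t_1)\Gamma(T)\Big(1+\int_{T_0}^TM\Big).
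\end{equation}
Take $t_1=T_0$. Then \eqref{heat}, \eqref{small} and Gronwall's inequality prove \eqref{bound}.

Suppose now that $\sigma$ has period $2\pi$. By \eqref{heatper}, $\alpha+\beta\le Ce^{-t}$ for $t\ge T_0/2$, and $\Gamma\le C$. Apply \eqref{large} on each of the intervals $[T_0+i,\min(T,T_0+i+1)]$ with $T_0+i<T$, $i\ge0$, and add the results. Since $\sum_{i>t-T_0-1}e^{-i}\le Ce^{-t}$, we get
$$
M(T)\le C+C\int_{T_0}^Te^{-t}M(t)\,dt .
$$
Gronwall's inequality now gives part (b).

\subsection{Convergence proof and decay}
First let $\sigma$ be smooth with bounded derivatives. An entropy solution can be restarted at any time $t_1$ in its interval of existence, by applying Section \ref{Sloc} to $(\rho,m,y)(\cdot,t_1)$ and $\tilde\sigma(\cdot,t_1)$. The new data satisfy $|u|+a\le M(t_1)$, because this condition defines a closed convex set of values of $V$. The joined function satisfies \eqref{EIhat} across $t_1$. Indeed, for convex $g$ and $\phi\ge0$, the functional $\int\phi\,\hat\eta_g(V)\,dx$ is weakly lower semicontinuous, and the new piece satisfies \eqref{EIhat} with its initial term. By \eqref{bound}, the length of the steps is bounded below on each bounded time interval. We thus obtain a global entropy solution, which has period $L$ in case (c).

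For $\sigma\in L^\infty$, let $(\rho_j,m_j,S_j)$ be such a solution for $\sigma_j=\tilde\sigma(\cdot,1/j)$. Since $\|\sigma_j\|_\infty\le\|\sigma\|_\infty$, the bound \eqref{bound} is uniform in $j$. So the $y_j$ are uniformly Lipschitz on each finite strip, and a subsequence converges locally uniformly. Along it, $S_j$ and the coefficients $A_j,B_j$ converge locally uniformly in $\{t>0\}$. By Theorem \ref{CCthm} and Remark \ref{Rcomp}, a further subsequence of $(\rho_j,m_j)$ converges almost everywhere. The quantities $\eta_g$, $q_g$ and $\Sigma_g$ are continuous functions of the state up to the vacuum, as long as $u$ is bounded. By dominated convergence the limit satisfies Definition \ref{D} and \eqref{EI}. This completes the proof of (a), and of the existence statement in (c).

It remains to prove \eqref{decay}, for which we use the scaling argument of Chen and Frid \cite{CF}. Consider a global entropy solution of period $L$. By (b) and \eqref{heatper}, the functions $V(Tx,Tt)$, $T\ge1$, satisfy \eqref{EIhat} with sources that are uniformly bounded on compact subsets of $\{t>0\}$. They are therefore precompact in $L^1_\loc$. The means of $\rho$ and $m$ over a period are conserved, and $S\to\bar\sigma$ uniformly as $t\to\infty$. Hence the only possible limit as $T\to\infty$ is $\bar V=e^{\bar\sigma/\Rf}(\bar\rho,\bar m)$, and
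\begin{equation}\label{mean}
\frac1T\int_T^{2T}\!\!\int_0^L|V-\bar V|\,dx\,dt\to0 .
\end{equation}
Let $\hat\eta=\hat\eta_{\xi^2/2}$ and
$$
\mathcal E(t)=\int_0^L\big(\hat\eta(V)-\hat\eta(\bar V)-\nabla\hat\eta(\bar V)\cdot(V-\bar V)\big)\,dx .
$$
On the compact set of states allowed by (b), the integrand is continuous and nonnegative, and it vanishes only at $\bar V$. By \eqref{bal}, \eqref{EIhat} and weak lower semicontinuity, $\mathcal E(t)\le\mathcal E(t')+Ce^{-t'}$ for almost every $t'\ge1$ and every $t>t'$. Averaging over $t'\in(t/2,t)$ and using \eqref{mean}, we get $\mathcal E(t)\to0$. This implies \eqref{decay}, and Theorem \ref{T} is proved. \qed

\begin{remark}
As in \cite{FHK}, the data are attained in the weak sense of Definition \ref{D}(ii). Suppose that $\tilde\sigma_t\in L^1_\loc(\R\times[0,\infty))$, as is the case for bounded $\sigma\in BV_\loc$. Then the solution constructed above also satisfies \eqref{energy} with the initial term. Indeed, the approximations do. Moreover, since $p\,dx\le C\,dy$, the part of their source in $\{|x|<R,\ t<\delta\}$ is at most $C\int_0^{\delta+1/j}\int_{|y|<C(R+1)}|\tilde\sigma_t|\,dy\,dt$ for $\delta\le1$.

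For general bounded $\sigma$ we do not prove that the energy inequality holds from $t=0$. This is related to the existence of strong traces, established for strictly hyperbolic, genuinely nonlinear $2\times2$ systems by Talamini \cite{Tal}. We also leave open whether \eqref{bound} is uniform in $T$ for every non-periodic $\sigma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694.

\bibitem{Bo} M.~E. Bogovski\u{\i}, \emph{Solution of the first boundary value problem for the equation of continuity of an incompressible medium}, Soviet Math. Dokl. 20 (1979), 1094--1098.

\bibitem{CYZ} G. Chen, R. Young and Q. Zhang, \emph{Shock formation in the compressible Euler equations and related systems}, arXiv:1205.4995.

\bibitem{Ch} G.-Q. Chen, \emph{Convergence of the Lax--Friedrichs scheme for isentropic gas dynamics (III)}, Acta Math. Sci. 6 (1986), 75--120.

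\bibitem{CF} G.-Q. Chen and H. Frid, \emph{Decay of entropy solutions of nonlinear conservation laws}, Arch. Ration. Mech. Anal. 146 (1999), 95--127.

\bibitem{DCL} X. Ding, G.-Q. Chen and P. Luo, \emph{Convergence of the Lax--Friedrichs scheme for isentropic gas dynamics (I), (II)}, Acta Math. Sci. 5 (1985), 415--432, 433--472.

\bibitem{DP} R.~J. DiPerna, \emph{Convergence of the viscosity method for isentropic gas dynamics}, Comm. Math. Phys. 91 (1983), 1--30.

\bibitem{FHK} H. Frid, H. Holden and K.~H. Karlsen, \emph{$L^\infty$ solutions for a model of polytropic gas flow with diffusive entropy}, arXiv:1009.1458.

\bibitem{Go} W. Golding, \emph{Unconditional regularity and trace results for the isentropic Euler equations with $\gamma=3$}, arXiv:2207.05821.

\bibitem{GP} F. Golse and B. Perthame, \emph{Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam. 29 (2013), 1477--1504.

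\bibitem{LPS} P.-L. Lions, B. Perthame and P.~E. Souganidis, \emph{Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates}, Comm. Pure Appl. Math. 49 (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, \emph{Kinetic formulation of the isentropic gas dynamics and $p$-systems}, Comm. Math. Phys. 163 (1994), 415--431.

\bibitem{Lu} Y.-G. Lu, \emph{Compensated compactness method on non-isentropic polytropic gas flow}, arXiv:2004.01842.

\bibitem{Mu} F. Murat, \emph{L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$}, J. Math. Pures Appl. 60 (1981), 309--322.

\bibitem{Si} L. Silvestre, \emph{Oscillation properties of scalar conservation laws}, Comm. Pure Appl. Math. 72 (2019), 1321--1348.

\bibitem{Tal} L. Talamini, \emph{Strong traces for solutions of $2\times2$ nonlinear hyperbolic systems}, arXiv:2606.23497.

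\bibitem{Ta} L. Tartar, \emph{From Hyperbolic Systems to Kinetic Theory: A Personalized Quest}, Springer, Berlin, 2008.

\bibitem{Ts1} N. Tsuge, \emph{Global existence of a solution for isentropic gas flow in the Laval nozzle with a friction}, arXiv:2104.09028.

\bibitem{Ts2} N. Tsuge, \emph{Decay of solutions of isentropic gas dynamics for large data}, arXiv:2301.01022.

\bibitem{Va} A. Vasseur, \emph{Time regularity for the system of isentropic gas dynamics with $\gamma=3$}, Comm. Partial Differential Equations 24 (1999), 1987--1997.

\end{thebibliography}

\end{document}
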